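# ALMOST ALL LEVELS OF ORDINAL DEFINABILITY IN $L(\mathbb R)$ ARE MOUSE SETS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Assume $\mathrm{AD}^{L(\mathbb R)}$. Let $\mathrm{OD}_{\beta,n}$ be the set of reals which are $\Sigma_n$ definable over $J_\beta(\mathbb R)$ from a countable ordinal. Rudominer proved that one of these sets, the largest countable inductive set, is the set of reals of a mouse. We show that this holds for all $\beta\ge2$ and $n\ge1$, apart from at most one pair $(\beta,n)$ for each admissible gap of $L(\mathbb R)$. The new cases are the projective-like gaps of uncountable cofinality and the hierarchies which follow admissible gaps. Together with theorems of Woodin and Schlutzenberg, this completes the proof of Rudominer's mouse set conjecture for projective-like gaps. The exceptional pairs are left open.

## 0. Introduction

A set of reals is a *mouse set* if it equals $\mathbb R\cap M$ for some countable iterable premouse $M$. Many countable sets from descriptive set theory have this form. Martin, Steel and Woodin proved it for the reals which are $\Delta^1_n$ in a countable ordinal [St3]. Rudominer proved it for the largest countable inductive set [Ru2]. Both results concern particular levels of $L(\mathbb R)$, and our subject is the same question for an arbitrary level.

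We work in $\mathrm{ZF}+\mathrm{AD}+V=L(\mathbb R)$, which implies DC [Ke]. We write $J_\beta$ for $J_\beta(\mathbb R)$ and allow $\mathbb R$ as a parameter in all formulas. $\mathrm{WO}_\xi$ is the set of codes for the countable ordinal $\xi$. Put $\Sigma^{\mathbb R}_1=\Sigma_1$ and $\Sigma^{\mathbb R}_{n+1}=\exists^{\mathbb R}\neg\Sigma^{\mathbb R}_n$.

**Definition 0.1.** Let $y$ be a real.

1. $y\in\mathrm{OD}_{\beta,n}$ iff there are $\xi<\omega_1$ and a $\Sigma_n$ formula $\varphi$ such that, for every $w\in\mathrm{WO}_\xi$, $y$ is the unique real $y'$ with $J_\beta\models\varphi[y',w]$.
2. $y\in\mathrm{OD}^{\mathbb R}_{\beta,n}$ iff this holds with a $\Sigma^{\mathbb R}_n$ formula.
3. $y\in\mathrm{OD}^+_{\beta,n}$ iff there are $\xi<\omega_1$, ordinals $\vec\gamma<\omega\beta$ and a $\Sigma_n$ formula $\varphi$ such that $y$ is the unique real $y'$ with $(\exists w\in\mathrm{WO}_\xi)\ J_\beta\models\varphi[y',w,\vec\gamma]$.

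Clearly $\mathrm{OD}^{\mathbb R}_{\beta,n}\subseteq\mathrm{OD}_{\beta,n}\subseteq\mathrm{OD}^+_{\beta,n}$. If $\kappa^{\mathbb R}$ is the least $\mathbb R$-admissible ordinal, then $\mathrm{OD}_{\kappa^{\mathbb R},1}$ is the set treated in [Ru2].

We recall some terms from [St1]. A *gap* is a maximal interval $[\alpha,\beta]$ such that $J_\alpha$ and $J_\beta$ satisfy the same $\Sigma_1$ statements about reals. If $\beta$ ends a gap, $e(\beta)$ is the least $e$ such that some boldface $\Sigma_e(J_\beta)$ set of reals is not in $J_\beta$. If $J_\alpha$ is inadmissible, the gap is *projective-like*, and then $\alpha=\beta$ and $e(\beta)=1$. An admissible gap is *strong* if every $\Sigma_{e(\beta)}$ type realized in $J_\beta$ is realized at a lower level, and *weak* otherwise. The first strong gap is $[\kappa^{\mathbb R},\kappa^{\mathbb R}]$. We call $\beta$ a *strong successor* if $\beta=\gamma+1$ where $\gamma$ ends a strong gap.

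Rudominer conjectured that $\mathrm{OD}^{\mathbb R}_{\beta,n}$ is a mouse set whenever $\beta$ is projective-like and not a strong successor. He also asked whether $\mathrm{OD}^{\mathbb R}_{\beta,n}=\mathrm{OD}_{\beta,n}$ at projective-like $\beta$. (See [Ru1, Conjecture 2.24] and the introduction to [Sch2].) He proved the conjecture for $\beta\le\omega_1^{\omega_1}$ when $n=1$ or $\mathrm{cof}(\beta)>\omega$, and he expected the bound on $\beta$ to be removable. Woodin settled the case $\beta=n=2$; see [Ru3]. The most general earlier results known to us are the following.

**Theorem 0.2.**

(a) (Woodin [St4]) *If $\alpha\ge2$ begins a gap and is not a strong successor, then $\mathrm{OD}_{\alpha,1}$ is a mouse set.*

(b) (Martin [Ma]; see [SS, Theorem 4.38]) *If $[\alpha,\beta]$ is a strong gap, then $\mathrm{OD}_{\beta,n}=\mathrm{OD}_{\alpha,1}$ for all $n$.*

(c) (Schlutzenberg [Sch2, Theorem 1.1]) *If $\beta\ge2$ is projective-like, $\mathrm{cof}(\omega\beta)=\omega$, and $\beta$ is not a strong successor, then $\mathrm{OD}_{\beta,n}=\mathrm{OD}^{\mathbb R}_{\beta,n}$ is a mouse set for all $n$.*

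Here is our main result.

**Theorem 0.3.** *Let $\beta\ge2$ end a projective-like or weak gap. Suppose that $n\ge e(\beta)+2$, or that $\beta$ is projective-like, $\mathrm{cof}(\omega\beta)>\omega$ and $n\geq 1$. Then $\mathrm{OD}_{\beta,n}=\mathrm{OD}^+_{\beta,n}$, and this set is a mouse set. If $\beta$ is projective-like, it also equals $\mathrm{OD}^{\mathbb R}_{\beta,n}$.*

**Theorem 0.4.** *Let $\beta\ge2$ and $n\ge1$. Then $\mathrm{OD}_{\beta,n}$ is a mouse set, except possibly when*

1. *$\beta$ is a strong successor and $n=2$, or*
2. *$\beta$ ends a weak gap and $n=e(\beta)+1$.*

*If $\beta$ is projective-like and case 1 does not apply, then $\mathrm{OD}_{\beta,n}=\mathrm{OD}^{\mathbb R}_{\beta,n}$. In particular, Rudominer's conjecture is true.*

In [Ru2] the mouse is described by a large cardinal axiom. We have no such description for arbitrary $\beta$, so we describe our mice by the complexity of their iteration strategies. Section 1 shows that mice with simple strategies are definable. Sections 2–4 show that a mouse which omits a definable real $y$ must have a simple strategy.

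The idea of the second half is this. If a countable set of reals $\sigma$ is sufficiently closed, then $y$ is ordinal definable in $L(\sigma)$. Over a cone of reals, every complicated mouse has a level whose reals are such a $\sigma$. The base of the cone can be made generic over an iterate of any Q-structure. By homogeneity, a complicated Q-structure therefore contains $y$. The use of a copy of $J_\beta$ inside a collapse extension of a mouse is adapted from [Ru2, §2].

### The Levels of $L(\mathbb R)$

Until Section 5, fix $\beta\ge2$ ending a projective-like or weak gap, and let $e=e(\beta)$. Definability is over $J_\beta$. The symbols $\mathbf\Sigma_n,\mathbf\Pi_n,\mathbf\Delta_n$ denote the boldface classes of relations on reals. We use these facts from [St1].

**(L1)** There is a partial surjection $h:\mathbb R\to J_\beta$ which is $\Sigma_e$ in a real $r_0$ and a finite sequence $p$ of ordinals. If $\beta$ is projective-like, no parameters are needed.

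**(L2)** For $n\ge e$, $\mathbf\Sigma_{n+1}=\exists^{\mathbb R}\mathbf\Pi_n$. The classes $\mathbf\Sigma_{e+2j}$ and $\mathbf\Pi_{e+2j+1}$ have the scale property. So does lightface $\Sigma_1(J_\gamma)$ for every $\gamma\ge2$.

**(L3)** If $e=1$, there is a total cofinal map $\mathbb R\to\omega\beta$ which is $\Sigma_1$ in parameters.

**(L4)** If $e>1$, then $J_\beta=\bigcup_{m<\omega}H_m$, where $\mathbb R\subseteq H_m\prec_{e-1}J_\beta$ and each $H_m$ is the range of a partial function on $\mathbb R$ which is $\Sigma_{e-1}$ in a parameter. (These are the hulls used to construct scales at the end of a weak gap.)

It follows that $\mathbf\Sigma_e$ is closed under countable unions. For $n>e$, $\mathbf\Sigma_n$ is closed under countable unions and intersections. Since $\beta\ge2$, all analytical relations are $\Delta_1$.

### Mice and Q-Structures

We assume familiarity with [MiSt] and [St5]. Our premice are countable and $\omega$-small, and a *mouse* is a normally $(\omega_1+1)$-iterable premouse. Since $\omega_1$ is measurable, $\omega_1$-iterability suffices.

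We build an $x$-premouse over the set $[x]$ of reals recursive in $x$. This is a harmless rearrangement of the usual notion, and it depends only on the Turing degree of $x$. A premouse is *projecting* if it is sound and $\rho_\omega=\omega$. The projecting $x$-mice are wellordered by $\triangleleft$, and there are only countably many of them. Let $t_x(M)$ be the full theory of $(M,x)$. If $M$ is projecting, $t_x(M)$ determines $M$ and computes every real definable over $M$.

Say that $Q$ is *sound over $\delta$* if either $o(Q)=\delta$, or all of the following hold:

- $\delta$ is a cardinal of $Q$, and no extender on the $Q$-sequence has critical point $\le\delta$ and index $>\delta$;
- $\rho^Q_{n+1}\le\delta<\rho^Q_n$ for some $n$, called the *degree* of $Q$;
- $Q$ is $\delta$-sound.

Such a $Q$ is a *Q-structure at $\delta$* if $\delta$ is Woodin in $Q$ (when $\delta<o(Q)$), and $Q$ either projects below $\delta$ or defines a counterexample to the Woodinness of $\delta$.

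We need four known facts.

**(M1)** (Woodin; see [St4].) Every real which is ordinal definable from $x$ belongs to an $x$-mouse.

**(M2)** ([Sch1].) A projecting mouse is iterable for countable stacks of normal trees.

**(M3)** ([St5].) Let $\mathcal T$ be a normal tree on a projecting mouse, with last model $R$. Suppose that $\delta\le o(R)$ is a limit of cardinals of $R|\delta$ and exceeds the indices of all extenders used in $\mathcal T$. Then some $Q\trianglelefteq R$ is a Q-structure at $\delta$. Two Q-structures at $\delta$ which agree below $\delta$ and are iterable above $\delta$ are equal. At a limit stage, the strategy of a projecting mouse chooses the unique cofinal wellfounded branch whose Q-structure is iterable above $\delta(\mathcal T)$.

**(M4)** (See [ScSt, §1].) Let $Q$ be sound over $\delta$ and have an extender indexed above $\delta$. Let $\eta>\delta$ be least with $Q|\eta\models\mathrm{ZF}^-$. Let $g\subseteq\mathrm{Coll}(\omega,\delta)$ be $Q$-generic, and let $x\in(Q|\eta)[g]$ be a real computing the canonical code of $(Q|\delta,g)$. Then $Q[g]$ can be rearranged as a projecting $x$-premouse $Q^{g,x}$. For $\xi\ge\eta$, the universe of $Q^{g,x}|\xi$ is $(Q|\xi)[g]$. Its extenders and iteration trees correspond to those of $Q$ above $\delta$.

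## 1. Definability of Simply Iterable Mice

This section proves the easier inclusion: the reals of certain mice are definable at the required level.

Call $k$ *principal* if either $k=e+2j$ with $j\ge1$, or else $k=1$, $\beta$ is projective-like and $\mathrm{cof}(\omega\beta)>\omega$. The integers $n$ in Theorem 0.3 are exactly those of the form $k$ or $k+1$ with $k$ principal. For principal $k$ put

$$\mathcal S_k=\mathbf\Sigma_{k-1}\ \text{ if }k>1,\qquad \mathcal S_1=\mathcal P(\mathbb R)\cap J_\beta .$$

In both cases $\mathcal S_k$ contains the projective sets and is closed under continuous preimages, $\exists^{\mathbb R}$, countable unions and countable intersections.

**Definition 1.1.** A premouse is *$k$-simple* if it has an $\omega_1$-strategy whose graph is in $\mathcal S_k$. The graph is the set of codes for pairs $(\mathcal T,b)$, where $\mathcal T$ has limit length and follows the strategy, and $b$ is the chosen branch. For a Q-structure at $\delta$ we consider only trees above $\delta$.

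A projecting mouse $N$ is *$k$-guided* if every Q-structure which is an initial segment of a countable normal iterate of $N$ is $k$-simple.

If $\beta$ is projective-like, let $\Gamma_n=\Sigma^{\mathbb R}_n$ and $\mathrm{OD}^-_{\beta,n}=\mathrm{OD}^{\mathbb R}_{\beta,n}$. Otherwise let $\Gamma_n=\Sigma_n$ and $\mathrm{OD}^-_{\beta,n}=\mathrm{OD}_{\beta,n}$. The classes $\Gamma_n$ are lightface. A *putative* tree is like a normal tree, except that a last model obtained as an ultrapower may be illfounded.

**Lemma 1.2.** *Let $k$ be principal. The set of codes for countable sequences of $k$-simple premice, or of $k$-simple Q-structures, is $\Gamma_k$.*

*Proof.* For $k=1$, the condition says that some set in $J_\beta$ codes strategies for all terms of the sequence. This is $\Sigma_1$.

Let $k=l+2$. Given disjoint $\mathbf\Sigma_l$ sets $B_0,B_1\subseteq\mathbb R^3$, consider games in which I plays a real $b$ and II plays a real $a$. Let $X_0$ be the set of $t$ for which I can ensure $B_0(t,a,b)$. Let $X_1$ be the set of $t$ for which II can ensure $B_1(t,a,b)$. These sets are disjoint. By determinacy they are $\forall^{\mathbb R}\Sigma_l$, uniformly in the parameter defining $B_0$ and $B_1$.

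Every $\mathbf\Delta_{l+1}$ set $X$ arises as $X_0$, with $X_1$ its complement. Indeed, write
$$t\in X\iff\forall a\,A_0(t,a),\qquad t\notin X\iff\forall b\,A_1(t,b)$$
with $A_0,A_1\in\mathbf\Sigma_l$. Let $(B_0,B_1)$ reduce $(A_0,A_1)$, viewed as relations in $(t,a,b)$. If $t\in X$, player I wins by playing a $b$ with $\neg A_1(t,b)$. The other case is symmetric.

Now suppose the sequence consists of $k$-simple structures. Consider the pairs consisting of a code for a limit length tree following one of the strategies, and a node of that tree. The pairs whose node is on the chosen branch form a $\mathbf\Sigma_{l+1}$ set, and so do the pairs whose node is off it. By (L2) a $\mathbf\Delta_{l+1}$ set separates them. Hence the sequence consists of $k$-simple structures iff there are disjoint $B_0,B_1$ such that $X_0\cup X_1=\mathbb R$ and the following holds:

> Let $\mathcal T$ be a countable putative tree on a term of the sequence, each of whose limit branches is given by $X_0$ at some code for the corresponding initial segment. If $\mathcal T$ has a last model, it is wellfounded. If $\mathcal T$ has limit length, then $X_0$ gives the same cofinal wellfounded branch at all codes for $\mathcal T$.

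For the converse direction, note that the strategies so induced have $\mathbf\Sigma_{l+1}$ graphs.

Replace negative occurrences of $X_0$ by $X_1$. The class $\forall^{\mathbb R}\Sigma_l$ is closed under $\wedge$, $\vee$, $\forall^{\mathbb R}$ and number quantifiers. So the displayed condition and "$X_0\cup X_1=\mathbb R$" are $\forall^{\mathbb R}\Sigma_l$ in the parameter. Disjointness is $\Pi_l$. Quantifying over the parameter gives a $\Sigma_k$ definition.

If $\beta$ is projective-like, then $\Sigma^{\mathbb R}_l$ contains a set universal for $\mathbf\Sigma_l$. It has the reduction property by the first periodicity theorem. We may therefore take $(B_0,B_1)$ to be a section of one fixed disjoint pair of $\Sigma^{\mathbb R}_l$ sets. Disjointness then needs no mention, and the definition is $\Sigma^{\mathbb R}_k$. $\square$

**Corollary 1.3.** *If $N$ is projecting and $k$-simple, then every real definable over $N$ is in $\mathrm{OD}^-_{\beta,k}$.*

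*Proof.* $N$ is the only $k$-simple projecting premouse of height $o(N)$, and the real is computed from its theory by a fixed index. $\square$

For $k$-guided mice we use a weak form of iterability, as in [St3], [Ru2] and [Sch2]. A putative tree $\mathcal U$ is *simply guided* if, for each limit $\lambda<\mathrm{lh}(\mathcal U)$, some $k$-simple Q-structure at $\delta(\mathcal U{\restriction}\lambda)$ is an initial segment of $M^{\mathcal U}_\lambda$. A projecting premouse is *weakly iterable* if every countable, simply guided putative tree $\mathcal U$ on it satisfies:

(a) if $\mathcal U$ has a last model, that model is wellfounded;

(b) if $\mathcal U$ has limit length and $Q\trianglerighteq M(\mathcal U)$ is a $k$-simple Q-structure at $\delta(\mathcal U)$, then $Q\trianglelefteq M^{\mathcal U}_c$ for some cofinal wellfounded branch $c$.

**Lemma 1.4** (Comparison Lemma). *A $k$-guided mouse $N$ is the unique weakly iterable projecting premouse of its height.*

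*Proof.* By (M3), simply guided trees on $N$ follow its strategy, and that strategy supplies the branch in (b). So $N$ is weakly iterable.

Let $N'$ be weakly iterable. Compare $N$ with $N'$, building $\mathcal T$ by the strategy of $N$ and keeping the tree $\mathcal U$ on $N'$ simply guided. Clause (a) handles successor steps.

Suppose that $\mathcal U$ has reached limit length. The current model of $\mathcal T$ extends $M(\mathcal U)$, whether or not $\mathcal T$ has stopped moving. By (M3) it has an initial segment which is a Q-structure at $\delta(\mathcal U)$. This Q-structure is $k$-simple, since $N$ is $k$-guided. So (b) gives a branch, which is unique, and $\mathcal U$ remains simply guided.

Trees of length $\omega_1$ have cofinal branches, because $\omega_1$ is measurable. The usual termination argument therefore shows that the comparison ends at a countable stage. Both premice are projecting, so one is an initial segment of the other. $\square$

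**Corollary 1.5.** *If $N$ is $k$-guided, then every real definable over $N$ is in $\mathrm{OD}^-_{\beta,k+1}$.*

*Proof.* By Lemma 1.2, failure of weak iterability is $\Gamma_k$. Now argue as in Corollary 1.3. $\square$

## 2. Reflection into $L(\sigma)$

In this section $k=e+2j$, where $j=0$ is allowed. We determine how much closure a countable set $\sigma$ needs in order that a given definable real be ordinal definable in $L(\sigma)$. The closure condition may use real parameters, but the definition in $L(\sigma)$ may not.

Call an object *$\sigma$-definable* if it is definable in $L(\sigma)$ from $\sigma$ and ordinals. For example, $\mathrm{WO}_\xi\cap\sigma$ is $\sigma$-definable. Call $\sigma$ *$k$-closed* if it is a countable Turing ideal containing $r_0$, and it meets every nonempty set of reals which is $\Sigma_k$ in $p$ and a member of $\sigma$.

**Lemma 2.1.** *Let $\sigma$ be $k$-closed and $H=h[\sigma]$. Then $H\prec_kJ_\beta$, $H\cap\mathbb R=\sigma$, and $H$ is isomorphic to a level of $L(\sigma)$. Thus every relation on $\sigma$ which is definable over $H$ from ordinals is $\sigma$-definable.*

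*Proof.* Suppose a $\Sigma_k$ formula with parameters in $H$ has a solution. The set of $b$ such that $h(b)$ is a solution is $\Sigma_k$ in $p$ and a member of $\sigma$, so it meets $\sigma$. This gives $H\prec_kJ_\beta$. Applying closure to the relation $h(b)=r$ in each variable gives $H\cap\mathbb R=\sigma$. The rest is condensation. $\square$

**Lemma 2.2.** *Let $y\in\mathrm{OD}^+_{\beta,k+1}$. There is a real $z\ge_Ty$ such that $y$ is $\sigma$-definable for every $k$-closed $\sigma$ containing $z$.*

*Proof.* Let $\varphi,\xi,\vec\gamma$ define $y$. Choose $w\in\mathrm{WO}_\xi$ with $J_\beta\models\varphi[y,w,\vec\gamma]$. Let $z$ compute $y$, $w$, and $h$-preimages of $\vec\gamma$ and of a witness to the outer quantifier of $\varphi$.

Then $H\models\varphi[y,w,\vec\gamma]$, and $\Sigma_{k+1}$ statements pass upward from $H$ to $J_\beta$. So $y$ is the unique $y'\in\sigma$ such that $H\models\varphi[y',w',\vec\gamma]$ for some $w'\in\mathrm{WO}_\xi\cap\sigma$. $\square$

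One quantifier higher, $H$ may accept false candidates for $y$. We shall eliminate them by a game, following the proof of the first periodicity theorem. A *separator* for a set $A$ is an asymmetric relation $\prec$ such that $s\prec s'$ whenever $s\in A$ and $s'\notin A$.

**Lemma 2.3.** *Let $y\in\mathrm{OD}^+_{\beta,k+2}$. There are a $\mathbf\Delta_{k+1}$ set $C\subseteq\mathbb R$, a recursive map $c\mapsto y_c$, a set $A\subseteq C\times\mathbb R$, a separator $\prec$ for $A$ on $C\times\mathbb R$, and a real $z$, such that:*

(a) *some $c\in C$ satisfies $\forall b\,A(c,b)$, and every such $c$ has $y_c=y$;*

(b) *$\prec$ is the restriction of a $\mathbf\Sigma_k$ relation;*

(c) *if $\sigma$ is $k$-closed and contains $z$, then the restrictions of $C$ and $\prec$ to $\sigma$ are $\sigma$-definable.*

*Proof.* Let $\varphi,\xi,\vec\gamma$ define $y$, and put $\bar p=p^\frown\vec\gamma$. The real $z$ will compute $h$-preimages of the countably many parameters used below.

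*Step 1: passing to real quantifiers.* For $b=r\oplus b'$, let $h^*(b)$ be the set of $v$ which satisfy the definition of "$h(b')=v$" with $r$ in place of $r_0$. Let $D=\{b\mid h^*(b)\ne\emptyset\}$. Both $D$ and the relation $v\in h^*(b)$ are $\Sigma_e(p)$. Every singleton $\{v\}$ has the form $h^*(b)$, so

$$\exists v\,\psi\iff(\exists b\in D)(\forall v\in h^*(b))\,\psi,\qquad \forall v\,\psi\iff(\forall b\in D)(\exists v\in h^*(b))\,\psi .$$

Apply these equivalences to $\varphi$ from the outside in. Then move the restrictions on the existential variables into the matrix. We obtain a $\Sigma_e(\bar p)$ relation $\theta$ with

$$\varphi(y',w,\vec\gamma)\iff\exists a_0\,(\forall b_0\in D)\cdots\exists a_j\,(\forall b_j\in D)\ \theta(y',w,\vec a,\vec b).$$

*Step 2: removing $D$.* We shall define a $\mathbf\Delta_{e+1}$ set $W$, a real $u^*\in W$, and a relation $R$ such that:

(i) if $u\in W$ and $b\in D$, then $\neg R(u,b,d)$ for some real $d$;

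(ii) if $b\notin D$, then $R(u^*,b,d)$ for all $d$.

For tuples $s=(u,y',w,\vec a,\vec b,\vec d)$ with $u\in W$, put
$$A_0(s)\iff\theta(y',w,\vec a,\vec b)\ \vee\ \bigvee_{i\le j}R(u,b_i,d_i).$$
We shall also arrange:

(iii) $A_0$ has a separator $\prec_0$ which is the restriction of a $\mathbf\Sigma_e$ relation. For $\sigma$ as in (c), the restrictions of $W$ and $\prec_0$ to $\sigma$ are $\sigma$-definable.

*Case $e=1$.* For a $\Sigma_1$ statement $\pi$, let $|\pi|$ be the least $\gamma<\omega\beta$ such that the level $S_\gamma(\mathbb R)$ of Jensen's finer hierarchy contains its parameters and satisfies it. Put $|\pi|=\infty$ if there is no such $\gamma$.

By (L1) and (L3), there are a $\Sigma_1(p)$ formula $\chi$ and a real $u^*$ such that the values $|\chi(u^*,d)|$, for $d\in\mathbb R$, form a cofinal subset of $\omega\beta$. Let $W$ be the set of $u$ for which the values $|\chi(u,d)|$ have no bound below $\omega\beta$. Define
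$$R(u,b,d)\iff|\chi(u,d)|<|b\in D|,\qquad s\prec_0s'\iff|A_0(s)|<|A_0(s')| .$$
Clauses (i) and (ii) are immediate. The set $W$ is $\Pi_1(\bar p)$, while $R$, $A_0$ and $\prec_0$ have $\Sigma_1(\bar p)$ definitions. So (iii) follows from Lemma 2.1.

*Case $e>1$.* Let $\mathrm{Cl}(q)$ be the set of points which are the unique solution of some $\Sigma_{e-1}$ formula in $q$ and a real. The relation $v\in\mathrm{Cl}(q)$ is $\Sigma_e$ and transitive. By (L4) there are $q^*_m$ with $J_\beta=\bigcup_m\mathrm{Cl}(q^*_m)$.

Let $W$ be the set of $u=\langle u_n\mid n<\omega\rangle$ such that each $h^*(u_n)$ is a singleton $\{q^u_n\}$ and $J_\beta=\bigcup_n\mathrm{Cl}(q^u_n)$. Let $u^*\in W$ code $\langle q^*_m\rangle$. By transitivity, the last clause in the definition of $W$ is equivalent to
$$\forall m\,\exists n\ \ q^*_m\in\mathrm{Cl}(q^u_n).$$
Hence $W$ is $\mathbf\Delta_{e+1}$. Moreover, if $u^*\in\sigma$, then the original definition of $W$, interpreted in $H$, defines exactly $W\cap\sigma$. So $W\cap\sigma$ is $\sigma$-definable.

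Let $\pi=\exists v\,\pi'(v)$ be a $\Sigma_e(\bar p)$ statement about reals, with $\pi'$ a $\Pi_{e-1}$ formula. For $u\in W$, let $P(u,n,\pi)$ say that $\pi'(v)$ holds for some $v\in\mathrm{Cl}(q^u_n)$. On $W$, the relation $P$ is $\Sigma_e(\bar p)$.

On $W$, the negation of $P$ is $\mathbf\Sigma_e$ as well. To see this, choose $m$, together with a formula and a real which define $q^u_n$ from $q^*_m$. That such a choice is correct is a $\mathbf\Sigma_e$ condition. Given the choice, $P(u,n,\pi)$ is a projective statement relative to the $\Sigma_{e-1}$ theory of $\mathbb R\cup\{q^*_m,\bar p\}$. That theory belongs to $J_\beta$, by the minimality of $e$. Thus $\neg P$ is, on $W$, a countable union of $\mathbf\Sigma_e$ relations.

Let $|\pi|_u$ be the least $n$ with $P(u,n,\pi)$, or $\infty$ if there is none. It is finite iff $\pi$ is true. Define
$$R(u,b,d)\iff d(0)<|b\in D|_u .$$
Then (i) and (ii) hold. Let $\|s\|=0$ if some $R(u,b_i,d_i)$ holds, and $\|s\|=|\theta(y',w,\vec a,\vec b)|_u$ otherwise. Put $s\prec_0s'$ iff $\|s\|<\|s'\|$. This relation is obtained from $P$ and $\neg P$ by positive Boolean operations, bounded number quantifiers and $\exists^\omega$. So (iii) holds.

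*Step 3: conclusion.* Consider the statement
$$\exists a_0\,\forall b_0,d_0\cdots\exists a_j\,\forall b_j,d_j\ A_0(u,y',w,\vec a,\vec b,\vec d).$$
By (i), it implies $\varphi(y',w,\vec\gamma)$ for every $u\in W$. By (ii), the converse holds for $u=u^*$.

Let $C$ be the set of codes $c$ for tuples $(u,y',w,a_0)$ with $u\in W$ and $w\in\mathrm{WO}_\xi$, and let $y_c=y'$. Let $A(c,b_0\oplus d_0)$ be the part of the statement which follows $\forall b_0,d_0$. Then (a) holds.

We obtain $\prec$ from $\prec_0$ by $j$ applications of the following operation. Given a separator $\prec'$ for $B(s,a,b)$, put $s\prec''s'$ iff

> $\exists a\,\forall a'$: player I wins the game in which I plays $b'$, II plays $b$, and I's payoff is $(s,a,b)\prec'(s',a',b')$.

This is a separator for $\exists a\forall b\,B$. Indeed, if $s$ is in that set and $s'$ is not, choose a witness $a$ for $s$, and let I play a counterexample for $(s',a')$. For asymmetry, note that two strategies for the first player can be run against each other. So $s\prec''s'\prec''s$ would contradict the asymmetry of $\prec'$.

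By determinacy, "I wins" can be written as "every strategy for II is defeated by some $b'$". Thus if $\prec'$ is $\mathbf\Sigma_n$, then $\prec''$ is $\mathbf\Sigma_{n+2}$. This gives (b).

In the resulting definition of $\prec$ from $\prec_0$, the witnesses to each existential quantifier and the counterexamples to each universal quantifier form $\mathbf\Sigma_k$ sets. So for $\sigma$ as in (c), all these quantifiers may be restricted to $\sigma$. Now (c) follows from (iii). $\square$

**Corollary 2.4.** *Let $y\in\mathrm{OD}^+_{\beta,k+2}$. There is a total $\mathbf\Delta_{k+1}$ function $f:\mathbb R\to\mathbb R$ such that, whenever $\sigma$ is a countable Turing ideal closed under $f$, the real $y$ belongs to $\sigma$ and is $\sigma$-definable.*

*Proof.* Use the notation of Lemma 2.3, and fix $c_0\in C$ with $\forall b\,A(c_0,b)$.

Take a $\mathbf\Sigma_k$ scale on a universal $\Sigma_k(p)$ subset of $\mathbb R^2$. Let $f_0(r)$ be the real given by the leftmost branch for the section at $r$, or $0$ if that section is empty. Each digit of $f_0(r)$ is read from a member of the section which lexicographically minimizes finitely many norms and digits. So $f_0$ has a $\mathbf\Sigma_{k+1}$ graph, and being total, it is $\mathbf\Delta_{k+1}$.

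Let $Z=\{c\in C\mid y_c\ne y\}$, a $\mathbf\Delta_{k+1}$ set. For $c\in Z$, consider the game in which I plays $b'$, II plays $b$, and I's payoff is $(c_0,b)\prec(c,b')$. Player I wins by playing any $b'$ with $\neg A(c,b')$.

The payoff is $\mathbf\Sigma_k$, uniformly in $c\in Z$. By the uniform version of the third periodicity theorem [Mo, 6E], I has a winning strategy $f_1(c)$ such that the relation $f_1(c)(i)=m$ is $\mathbf\Pi_{k+1}$. Setting $f_1=0$ off $Z$ gives a total $\mathbf\Delta_{k+1}$ function.

Let $f(r)=f_0(r)\oplus f_1(r)\oplus z\oplus r_0\oplus c_0$, and let $\sigma$ be closed under $f$. Then $\sigma$ is $k$-closed and contains $z$, $c_0$ and $y$. For $c,c'\in C\cap\sigma$, say that $c$ *beats* $c'$ if there is a strategy $\tau\in\sigma$ for the first player such that
$$(c,b)\prec(c',\tau*b)\quad\text{for all }b\in\sigma,$$
where $\tau*b$ is the reply to $b$. This relation is $\sigma$-definable. It is asymmetric, since running two strategies in $\sigma$ against each other produces reals in $\sigma$. Also $c_0$ beats every member of $Z\cap\sigma$.

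Hence $y$ is the unique $y'$ such that some $c\in C\cap\sigma$ with $y_c=y'$ beats every $c'\in C\cap\sigma$ with $y_{c'}\ne y'$. $\square$

## 3. Mice on a Cone

Next we find mice closed under the function $f$ whose complexity is not much greater than that of $f$.

Call $F:\mathbb R\to\mathcal P(\omega)$ an *operator* if both of the following hold:

- a single index computes $x^\#$ from $F(x)$ for all $x$;
- there is a recursive $\upsilon$ such that $F(\{l\}^x)=\{\upsilon(l)\}^{F(x)}$ whenever $\{l\}^x$ is total.

The next lemma belongs to Steel's theory of jump operators and inner model operators ([St2], [St4]). We include a proof of the form we need. The first game is a version of his comparison game, and the second is modelled on the proof of Moschovakis' coding lemma.

**Lemma 3.1.** *Let $F$ be an operator. For a cone of $x$ there is a projecting $x$-mouse $M$ with $F(x)\le_Tt_x(M)\le_TF(x)^\#$.*

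*Proof.* $F$ is ordinal definable from a real. So by (M1), for a cone of $x$ there is a least projecting $x$-mouse $M_x$ with $t_x(M_x)\not\le_TF(x)$. We consider only $x$ in this cone. The payoffs of the games below may be defined arbitrarily outside it.

Write $t(x)=t_x(M_x)$. The mouse $M_x$ depends only on the degree of $x$. By minimality, each of its reals is recursive in $F(x)$.

**Claim 1.** *$F(x)\le_Tt(x)$ on a cone.*

*Proof of Claim 1.* Player I plays an integer $i$, and II plays a formula $\psi$. They then alternate digits of reals $a$ and $b$ respectively. Player II wins iff
$$i\in F(a)\iff\psi\in t(a\oplus b).$$

Suppose I has a winning strategy, with first move $i_0$, and let $x$ compute it. Given a formula $\varphi(v)$, let II play the formula "$\varphi$ holds of the odd part of $v$", followed by $b=x$. The reply $a_\varphi$ is recursive in $x$, uniformly in $\varphi$, and $a_\varphi\oplus x\equiv_Tx$. So $\varphi\in t(x)$ iff $i_0\notin F(a_\varphi)$. This gives $t(x)\le_TF(x)$, a contradiction.

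Thus II has a winning strategy. Let $x$ compute it, and let $(\psi_i,b_i)$ be the reply to $(i,x)$. Then $i\in F(x)$ iff $M_x\models\psi_i[x\oplus b_i]$, and $t(x)$ decides this uniformly in $i$. $\diamondsuit$

Let $n$ be least with $\rho_{n+1}^{M_x}=\omega$. Let $T\subseteq\omega\times[x]$ be the master code of $M_x$, that is, the $\Sigma_1$ theory in its $n$th reduct of the standard parameter and the members of $[x]$. By soundness $T$ determines $M_x$, and $T\notin M_x$.

Prewellorder $T$ by the stage of the reduct at which a statement is first verified. Call the proper initial segments *pieces*. By amenability, the statements verified by any given stage form a set in $M_x$. So every piece is in $M_x$, there is no largest piece, and $T$ is the union of the pieces. All of this depends only on the degree of $x$.

For $u\equiv_Tx$ and $s\subseteq\omega\times[x]$, let
$$s^u=\{(i,l)\mid \{l\}^u\text{ is total and }(i,\{l\}^u)\in s\}.$$
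An index *names $s$ at $u$* if it computes $s^u$ from $F(u)$. Every piece has a name at $u$.

If $u'=\{l\}^u\equiv_Tu$, then a name at $u'$ can be converted into a name at $u$, recursively in the name and $l$. This is because $F(u)$ uniformly computes $F(u')$ and the double jump of $u$.

**Claim 2.** *$T^x\in L[F(x)]$ on a cone.*

*Proof of Claim 2.* Player I plays an index $m$, and II plays an index $m'$. They then alternate digits of $a$ and $b$. Put $u=a\oplus b$. Player II wins iff either $m$ does not name a piece for $M_u$ at $u$, or $m'$ names a strictly larger piece at $u$.

Suppose I has a winning strategy, and let $x$ compute it. For each $m'$, let II play $m'$ and $b=x$. Then I names a piece $s_{m'}$, and $s_{m'}^x$ is recursive in $F(x)$ uniformly in $m'$. By converting a name at $x$, II can name any given piece $s$. Since II loses, $s\subseteq s_{m'}$ for that $m'$. So $T^x=\bigcup_{m'}s^x_{m'}$ is recursively enumerable in $F(x)$.

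Suppose instead that II has a winning strategy, and let $x$ compute it. Letting I play $a=x$, we obtain an $x$-recursive map which takes each name at $x$ of a piece to a name at $x$ of a larger piece. Start with the empty piece. At successor steps apply this map to the least name of the current piece, and at limits take unions. A union of pieces is either a piece or $T$, so the recursion reaches $T$. It can be carried out in $L[F(x)]$. $\diamondsuit$

By Claim 2, $t(x)\in L[F(x)]$, and so $t(x)\le_TF(x)^\#$. $\square$

**Definition 3.2.** An $x$-premouse $M$ *sees* $y$ if there are ordinals $\xi<\mu$ such that $\mu$ is the critical point of an extender on the $M$-sequence and, for $\sigma=\mathbb R\cap M|\xi$, we have $x^\#,y\in\sigma$ and $y$ is $\sigma$-definable.

If an initial segment of $M$ sees $y$, then so does $M$.

**Corollary 3.3.** *Let $k=e+2j$ and $y\in\mathrm{OD}^+_{\beta,k+2}$. There are a real $z$ and a $\mathbf\Delta_{k+1}$ function which assigns to each $x\ge_Tz$ the theory of a projecting $x$-mouse $K(x)$ that sees $y$.*

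*Proof.* Let $f$ be as in Corollary 2.4. Let $G(x)$ record, for each $l$, whether $\{l\}^x$ is total, and if so the reals $f(\{l\}^x)$ and $(\{l\}^x)^\#$. Let $G^i$ be the $i$th iterate of $G$, and put
$$G^\omega(x)=\bigoplus_{i\ge1}G^i(x),\qquad F=G^2\circ G^\omega .$$
These are all operators. They are total with $\mathbf\Sigma_{k+1}$ graphs, so they are $\mathbf\Delta_{k+1}$. On a single cone, Lemma 3.1 gives mice $M_i$, $M_\omega$ and $M$ for $G^i$, $G^\omega$ and $F$ respectively.

We have $G^i(x)\le_Tt_x(M_i)\le_TG^{i+1}(x)$. Hence each $M_i$ is a proper initial segment of $M_\omega$, and the reals of their union form the ideal
$$\sigma=\{r\mid \exists i\ \ r\le_TG^i(x)\}.$$
This ideal contains $x^\#$ and is closed under $f$. So $y\in\sigma$ and $y$ is $\sigma$-definable.

Also $t_x(M)\ge_Tt_x(M_\omega)^\#$, so $M\notin L[M_\omega]$. Thus $M$ extends $M_\omega$ and has an extender indexed above $o(M_\omega)$. Its critical point exceeds $o(M_\omega)$, because $M_\omega$ is projecting. Therefore $M$ sees $y$.

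Finally, $t_x(M)\le_TF(x)^\#$. By Martin's theorem, when a cone is partitioned into countably many sets, one of them contains all branches of a pointed perfect tree. So there are such a tree $Y$ and an index $l$ such that, for every branch $u$ of $Y$, $\{l\}^{F(u)^\#}$ is the theory of a projecting $u$-mouse which sees $y$.

Let $z$ code $Y$. For $x\ge_Tz$, let $K(x)$ be the mouse attached to the branch $u\equiv_Tx$ of $Y$ which is coded by $x$. $\square$

## 4. Mice Which Omit a Definable Real

We now prove the converses to Corollaries 1.3 and 1.5. The next lemma takes us from mice over a cone back to lightface mice.

Let $Q$ be sound over $\delta$, of degree $n$, with an extender indexed above $\delta$. A *lift* of $Q$ is an $x$-premouse $(Q')^{g,x}$ as in (M4), where $Q'$ is sound over some $\delta'$, of degree $n$, and there is an $n$-embedding $i:Q\to Q'$ with $i(\delta)=\delta'$.

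By (M4) and copying, a strategy for a lift induces a strategy for $Q$ above $\delta$. These translations are projective in the codes. So if a lift is $k$-simple, then so is $Q$.

**Lemma 4.1.** *Let $N$ be a projecting mouse and $y$ a real not in $N$. Let $Q$ be a Q-structure at $\delta$ which is an initial segment of a countable normal iterate of $N$ and has an extender indexed above $\delta$. Then for every real $z$ there is an $x\ge_Tz$ such that some lift of $Q$ is an $x$-mouse which does not see $y$.*

*Proof.* Let $n$ be the degree of $Q$. By (M2) we may perform Woodin's genericity iteration of $Q$ below $\delta$, at degree $n$ (see [St5, §7]). It gives an $n$-embedding $i:Q\to Q'$ such that $Q'$ is iterable and $z$ is generic over $Q'$ for the extender algebra at $\delta'=i(\delta)$. The generators of the iteration lie below $\delta'$, so $Q'$ is sound over $\delta'$, of degree $n$. Iterations add no reals, so $y\notin Q'$.

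Let $\eta>\delta'$ be least with $Q'|\eta\models\mathrm{ZF}^-$. Absorbing the extender algebra into the collapse, choose a $Q'$-generic $g\subseteq\mathrm{Coll}(\omega,\delta')$ with $z\in(Q'|\eta)[g]$. Let $x$ be the join of $z$ with the canonical code of $(Q'|\delta',g)$. Then $M=(Q')^{g,x}$ is a mouse and a lift of $Q$.

Suppose that $M$ sees $y$, as witnessed by $\xi$, $\mu$ and $\sigma$. Iterating an extender with critical point $\mu$ through the ordinals makes $M|\mu$ an elementary substructure of a proper class model. Hence $M|\mu$ satisfies ZFC together with "$y$ is $\sigma$-definable".

Since $x^\#\in\sigma$, we have $\xi>\eta$. So the universe of $M|\mu$ is $(Q'|\mu)[g]$, and
$$\sigma=\mathbb R\cap(Q'|\xi)[g].$$
Neither of these changes when $g$ is altered in finitely many places. Thus the empty condition decides each digit of the real given by our ordinal definition of $y$. It follows that $y\in Q'|\mu$, a contradiction. $\square$

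**Lemma 4.2.** *Let $k$ be principal and $y\in\mathrm{OD}^+_{\beta,k}$. Every projecting mouse $N$ with $y\notin N$ is $k$-simple.*

*Proof.* First let $k>1$. Corollary 3.3, applied with $k-2$, gives a real $z$ and a $\mathbf\Delta_{k-1}$ function $K$. Call a Q-structure at $\delta$ *certified* if it has no extender indexed above $\delta$, or if some lift of it is an initial segment of $K(x)$ for some $x\ge_Tz$. Being certified is $\mathbf\Sigma_{k-1}$, and a certified Q-structure is iterable above $\delta$.

Every Q-structure arising from the strategy of $N$ is certified. Indeed, if it has an extender above $\delta$, take the lift $M$ given by Lemma 4.1. The projecting $x$-mice $M$ and $K(x)$ are comparable, and only $K(x)$ sees $y$. So $M\triangleleft K(x)$.

By (M3), the graph of the strategy of $N$ therefore consists exactly of the codes for those $(\mathcal T,b)$ such that $\mathcal T^\frown b$ is a normal tree on $N$ with a certified Q-structure at every limit stage. This set is $\mathbf\Sigma_{k-1}$.

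Now let $k=1$. Then $\beta$ is a limit ordinal which begins a gap, so the projective-like $\gamma$ are cofinal in $\beta$. For a large enough such $\gamma$, the $\Sigma_1$ definition of $y$ also defines it over $J_\gamma$. Thus $y\in\mathrm{OD}^+_{\gamma,3}$. By the case already proved, $N$ has a strategy definable from parameters over $J_\gamma$, and this strategy belongs to $J_\beta$. $\square$

**Theorem 4.3.** *Let $k$ be principal, and let $\mathcal M$ be the union of the $k$-simple projecting mice. Then $\mathcal M$ is a mouse and $\mathbb R\cap\mathcal M=\mathrm{OD}^-_{\beta,k}=\mathrm{OD}^+_{\beta,k}$.*

*Proof.* Corollary 1.3 gives $\mathbb R\cap\mathcal M\subseteq\mathrm{OD}^-_{\beta,k}$.

Let $y\in\mathrm{OD}^+_{\beta,k}$ be nonrecursive. By (M1) there is a least projecting mouse $N$ over which $y$ is definable. Then $y\notin N$, so $N$ is $k$-simple by Lemma 4.2.

The theory of any $k$-simple projecting mouse is itself in $\mathrm{OD}^-_{\beta,k}$, by the proof of Corollary 1.3. Applying the previous paragraph to that theory yields a strictly longer $k$-simple projecting mouse. So there is no largest one, and $y\in\mathcal M$.

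Finally, a normal tree on $\mathcal M$ is in effect a tree on a projecting proper initial segment, namely any one containing the first extender used. So $\mathcal M$ is iterable. $\square$

Everything so far relativizes to a real $x$. One uses $x$-mice, and allows $x$ as a parameter in Definition 0.1 and in the notion of $\sigma$-definability. We need the relativized Theorem 4.3 in the next proof.

**Lemma 4.4.** *Let $k$ be principal and $y\in\mathrm{OD}^+_{\beta,k+1}$. Every projecting mouse $N$ with $y\notin N$ is $k$-guided.*

*Proof.* Let $z\ge_Tr_0$ be as in Lemma 2.2. If $k>1$, then $\mathbf\Sigma_k$ has the uniformization property by (L2). In that case we also arrange that a universal $\Sigma_k(p)$ relation is uniformized by a $\Sigma_k(p,z)$ relation.

**Claim.** *If $x\ge_Tz$, then every projecting $x$-mouse which is not $k$-simple sees $y$.*

*Proof of Claim.* It suffices to consider the least such mouse $M$. Let $P$ be the union of the $k$-simple projecting $x$-mice. These are exactly the projecting proper initial segments of $M$, and there is no largest one. By Theorem 4.3,
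$$\sigma:=\mathbb R\cap M=\mathbb R\cap P=\mathrm{OD}^+_{\beta,k}(x).$$

We check that $\sigma$ is $k$-closed. Let $r\in\sigma$, and let $X$ be a nonempty $\Sigma_k(p,r)$ set of reals.

- If $k>1$, then $X$ contains a $\Sigma_k(p,z,r)$ singleton.
- If $k=1$, then $X$ has a nonempty subset which is $\Sigma_1(J_\gamma)$ in $r$, for some $\gamma$ with $2\le\gamma<\beta$. The scale given by (L2) yields a member which is definable over $J_\gamma$ from $r$.

In either case, substituting the definition of $r$ shows that $X$ has a member in $\mathrm{OD}^+_{\beta,k}(x)$. So $\sigma$ is $k$-closed. It contains $z$ and $x^\#$. By Lemma 2.2, $y$ belongs to $\sigma$ and is $\sigma$-definable.

Suppose all extenders on the $M$-sequence were indexed below $o(P)$. Then each normal tree on $M$ would be a tree on one of the countably many $k$-simple projecting levels of $P$. Since $\mathcal S_k$ is closed under countable unions, $M$ would be $k$-simple.

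So some extender has index at least $o(P)$. As $P$ contains all reals of $M$ and has cofinally many projecting levels, $o(P)=\omega_1^M$. The critical point of that extender is therefore above $o(P)$. Hence $M$ sees $y$. $\diamondsuit$

Now let $Q$ be a Q-structure at $\delta$ in a countable normal iterate of $N$. If it has no extender indexed above $\delta$, it is trivially $k$-simple. Otherwise Lemma 4.1 gives a lift which is an $x$-mouse, with $x\ge_Tz$, and which does not see $y$. By the Claim the lift is $k$-simple, and therefore so is $Q$. $\square$

**Theorem 4.5.** *Let $k$ be principal, and let $\mathcal M$ be the union of the $k$-guided mice. Then $\mathcal M$ is a mouse and $\mathbb R\cap\mathcal M=\mathrm{OD}^-_{\beta,k+1}=\mathrm{OD}^+_{\beta,k+1}$.*

*Proof.* Repeat the proof of Theorem 4.3, using Corollary 1.5 and Lemma 4.4. $\square$

Theorems 4.3 and 4.5 together prove Theorem 0.3.

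## 5. The Remaining Levels

To deduce Theorem 0.4 we must account for the levels at which no new reals appear. We use two elementary facts from [SS, §1.3]. The sets $\mathrm{OD}_{\beta,n}$ increase with $(\beta,n)$ in the lexicographic order, and
$$\mathrm{OD}_{\beta,1}=\bigcup_{\gamma<\beta,\ n\ge1}\mathrm{OD}_{\gamma,n}.$$
We regard the ordinals from $\boldsymbol\delta^2_1$ onward as a single gap without an end.

**Lemma 5.1.** *Let $\alpha$ begin the gap containing $\beta$. Then $\mathrm{OD}_{\beta,n}=\mathrm{OD}_{\alpha,1}$ in each of these cases: $\beta$ does not end the gap; $\beta$ ends a strong gap; $\beta$ ends a weak gap and $n\le e(\beta)$.*

*Proof.* The set $\mathrm{OD}_{\gamma,1}$ is constant as $\gamma$ ranges over a gap. In the first case, use $\mathrm{OD}_{\beta,n}\subseteq\mathrm{OD}_{\beta+1,1}$. The second case is Theorem 0.2(b).

In the third case we may assume $n=e>1$. Let $\varphi,\xi$ define $y\in\mathrm{OD}_{\beta,e}$, and fix $w\in\mathrm{WO}_\xi$. Some hull $H_m$ from (L4) contains a witness to $\varphi[y,w]$. It collapses to a level $J_\gamma$. We have $\gamma<\beta$, since otherwise a partial $\Sigma_{e-1}$ map would take $\mathbb R$ onto $J_\beta$, contrary to the minimality of $e$.

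Now $\Sigma_e$ statements about reals pass upward from $J_\gamma$ to $J_\beta$. So for every $w'\in\mathrm{WO}_\xi$, $y$ is the unique $y'$ such that
$$J_\gamma\models(\exists w''\cong w')\,\varphi[y',w''].$$
Thus $y\in\mathrm{OD}_{\beta,1}=\mathrm{OD}_{\alpha,1}$. $\square$

*Proof of Theorem 0.4.* First, $\mathrm{OD}_{\alpha,1}$ is a mouse set whenever $\alpha\ge2$ begins a gap. This is Theorem 0.2(a), unless $\alpha=\gamma+1$ for a strong gap $[\alpha',\gamma]$. In that case $\mathrm{OD}_{\alpha,1}=\mathrm{OD}_{\alpha',1}$ by Theorem 0.2(b), and Theorem 0.2(a) applies to $\alpha'$.

By Lemma 5.1 we may therefore assume that $\beta$ ends a projective-like or weak gap, and that $n>e(\beta)$. Theorem 0.3 covers $n\ge e(\beta)+2$. If $n=e(\beta)+1$ and the pair is not exceptional, then $\beta$ is projective-like and not a strong successor. Theorem 0.3 applies when $\mathrm{cof}(\omega\beta)>\omega$, and Theorem 0.2(c) applies otherwise.

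For projective-like $\beta$ and $n>1$, the same two theorems give $\mathrm{OD}_{\beta,n}=\mathrm{OD}^{\mathbb R}_{\beta,n}$ outside the exceptional case. For $n=1$ the equality holds by definition. $\square$

**Remark 5.2.** At the level just past the one treated in [Ru2], we find that $\mathrm{OD}_{\kappa^{\mathbb R}+1,n}$ is a mouse set for every $n\ne2$. For example, $\mathrm{OD}_{\kappa^{\mathbb R}+1,3}$ consists of the reals in those projecting mice whose strategies have boldface $\Sigma_2(J_{\kappa^{\mathbb R}+1})$ graphs.

Our method does not decide the exceptional pairs. There one would need Lemma 4.4 with "simple" meaning "having a strategy in $J_\beta$". But at those levels $\mathcal P(\mathbb R)\cap J_\beta$ is not closed under countable unions, so the proof of the Claim fails. Schlutzenberg [Sch2] studies ladder mice at these levels over a cone of reals, and they are the natural candidates.

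## References

[Ke] A. S. Kechris, *The axiom of determinacy implies dependent choices in $L(\mathbb R)$*, J. Symbolic Logic 49 (1984).

[Ma] D. A. Martin, *The largest countable this, that, and the other*, Cabal Seminar 79–81, Springer, 1983.

[MiSt] W. J. Mitchell and J. R. Steel, *Fine Structure and Iteration Trees*, Springer, 1994.

[Mo] Y. N. Moschovakis, *Descriptive Set Theory*, North-Holland, 1980.

[Ru1] M. Rudominer, *Mouse sets*, Ann. Pure Appl. Logic 87 (1997).

[Ru2] M. Rudominer, *The largest countable inductive set is a mouse set*, J. Symbolic Logic 64 (1999).

[Ru3] M. Rudominer, *The mouse set theorem just past projective*, arXiv:2302.02581.

[ScSt] R. Schindler and J. R. Steel, *The self-iterability of $L[E]$*, J. Symbolic Logic 74 (2009).

[Sch1] F. Schlutzenberg, *Iterability for (transfinite) stacks*, J. Math. Logic 21 (2021).

[Sch2] F. Schlutzenberg, *Ladder mice*, arXiv:2406.06289.

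[SS] F. Schlutzenberg and J. R. Steel, *$\Sigma_1$ gaps as derived models and correctness of mice*, arXiv:2307.08856.

[St1] J. R. Steel, *Scales in $L(\mathbb R)$*, Cabal Seminar 79–81, Springer, 1983.

[St2] J. R. Steel, *A classification of jump operators*, J. Symbolic Logic 47 (1982).

[St3] J. R. Steel, *Projectively well-ordered inner models*, Ann. Pure Appl. Logic 74 (1995).

[St4] J. R. Steel, *A theorem of Woodin on mouse sets*, The Cabal Seminar, Volume III, Cambridge University Press, 2016.

[St5] J. R. Steel, *An outline of inner model theory*, Handbook of Set Theory, Springer, 2010.
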